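\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\cc}{\negmedspace:\negmedspace}
\newcommand{\pomg}{\Omega^{(a)}}
\newcommand{\bomg}{\Omega^{(b)}}
\newcommand{\psig}{\sigma^{(a)}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Fl}{\operatorname{F\ell}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\bull}{{\scriptscriptstyle\bullet}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\gw}[2]{\langle #1 \rangle_{#2}}
\newcommand{\xra}{\xrightarrow}
\newcommand{\wbar}{\overline}
\newcommand{\eps}{\varepsilon}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem*{thmprime}{Theorem 1$'$}
\theoremstyle{definition}
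\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}

\begin{document}

\title[The quantum Pieri formula by linear algebra]{The quantum Pieri
  formula for partial flag manifolds by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Multiplication in the small quantum cohomology ring of a partial flag
variety is determined by the {\em quantum Pieri formula}, which expands
the product of a special Schubert class with an arbitrary one.  Bertram
\cite{Be} found this formula for Grassmannians, and Ciocan-Fontanine
\cite{CF} established it in general, using hyperquot schemes.

Several other approaches are known.  For complete flags, Postnikov
\cite{Po} derived the formula from the quantum Monk formula, and Samuel
\cite{Sa} has refined it in a similar way.  The Peterson--Woodward
comparison theorem \cite{Wo} carries such results over to partial
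flags, and it also underlies the proof of Leung--Li \cite{LL} and
Huang--Li \cite{HL}.  Pieri formulas in equivariant quantum $K$-theory
have recently been obtained from the $K$-theoretic Peterson isomorphism
\cite{FGLX} and, for complete flags, from semi-infinite flag manifolds
\cite{NNS}.  All of these arguments start from substantial theorems
about the quantum ring.

The most elementary proof we know of, and the one closest to ours, is
Buch's \cite{Bu}.  A dimension count on the {\em kernels\/} of curves
restricts the possible degrees.  The bulk of that proof then writes down
the kernel and the curve in coordinates, using the chains of
transpositions in the classical Pieri rule, and shows by induction along
the flag that there is no other curve.

Our aim is to show that this second part can be replaced by a count of
linear equations.  A special Schubert condition says that one space of a
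flag lies in a hyperplane from a given linear system.  If we fix the
hyperplane, the kernel, and two points of a curve, then the curve is a
solution of a system of linear equations.  For the degrees that survive
the dimension count, this system is {\em square}, and one example shows
that it is generically non-singular.  This is Proposition~\ref{prop:one},
in which no Schubert variety appears.  Kleiman's theorem then turns the
Gromov-Witten invariant into a classical intersection number.

We thereby dispense with Lemmas 1, 3, 4, and 9 of \cite{Bu}, with the
explicit solution of the Schubert problem, and with the inductive
uniqueness proof.  The classical Pieri formula enters only at the end,
to evaluate an integral.  Neither moduli spaces nor the associativity of
the quantum product are used.

The other ingredients have precedents.  Kernels and the dimension count
are due to Buch \cite{BuG, BuM, Bu}, and our three lemmas are variants
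of statements in those papers; we prove them in full.  Trading a special
Schubert condition for a linear condition in projective space is a
classical device, see \cite{So, LRSY}.  The plan of finding a unique
curve through general incidence data was used for Grassmannians by Buch,
Kresch, and Tamvakis \cite{BKT}, and was put in push-pull form by Buch
and Mihalcea \cite{BM}.  Coskun \cite{Co} has related results for flag
varieties.

Sections \ref{sec:cohom} and \ref{sec:quantum} collect the classical
facts we need and state the theorem.  Section \ref{sec:combin} explains
the degrees and permutations that occur in it, and section
\ref{sec:tools} sets up the linear system.  The proof is completed in
section \ref{sec:proof}.

\section{Cohomology of flag varieties}
\label{sec:cohom}

\subsection{Schubert classes}

Let $E = \C^n$ and $0 = a_0 \leq a_1 \leq \dots \leq a_k \leq a_{k+1} =
n$.  We write $\Fl(a;E)$ for the variety of flags $V_1 \subset \dots
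\subset V_k \subset E$ with $\dim V_i = a_i$, and $\VV_i$ for its
tautological bundles.  The intervals $(a_i,a_{i+1}]$ are the {\em
blocks\/} of $a$.  Let $S_n(a)$ be the set of permutations that increase
on every block.  For $w \in S_n(a)$ and a full flag $F_\bull$, the
Schubert variety
\[ \pomg_w(F_\bull) = \{ V_\bull \mid \dim(V_i \cap F_p) \geq
   \#\{t \leq a_i : w(t) > n-p\} \text{ for all } i,p \} \]
has codimension $\ell(w)$.  The classes $\pomg_w$ of these varieties are
a basis of $H^*(\Fl(a;E))$, with dual basis $\pomg_{w_0 w w_a}$.  Here
$w_0$ reverses $[1,n]$ and $w_a$ reverses each block.

\subsection{Pieri's formula}

Suppose $m = a_j < n$ and $1 \leq r \leq m+1$.  Let $\alpha = s_r
s_{r+1} \cdots s_m$, where $s_i = (i,i+1)$.  It has length $\ell =
m-r+1$, and is the identity if $r = m+1$.  We have
\begin{equation} \label{eqn:special}
  \pomg_\alpha(F_\bull) = \{ V_\bull \mid V_j + F_{n-r} \neq E \}
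  \qquad\text{and}\qquad \pomg_\alpha = c_\ell(\VV_j^\vee) \,.
\end{equation}
Write $u \xra{\alpha} w$ if $w$ is obtained from $u$ by successive right
multiplication with $\ell$ transpositions $(p_i,p'_i)$, each raising the
length by one, where $p_i \leq m < p'_i$ and the $p_i$ are distinct.
The classical Pieri formula \cite{LS, So} is
\begin{equation} \label{eqn:pieri}
  \pomg_\alpha \cdot \pomg_u = \sum_{u \xra{\alpha} w} \pomg_w
  \qquad (u \in S_n(a)) \,.
\end{equation}

\subsection{Projections and transversality}

We use three more standard facts.

(A) Let $\pi : \Fl(a;E) \to \Fl(a';E)$ forget one space.  Then $\pi^*
\Omega^{(a')}_v = \pomg_v$ for $v \in S_n(a')$.  For $v \in S_n(a)$, let
$v'$ be obtained by sorting the entries of $v$ in each block of $a'$.
Then $\pi_* \pomg_v = \Omega^{(a')}_{v'}$ if $\ell(v) - \ell(v')$ is the
fiber dimension of $\pi$, and $\pi_* \pomg_v = 0$ otherwise.  Indeed,
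$\pi$ maps the Schubert cell of $v$ onto that of $v'$ with affine spaces
as fibers.

(B) In a fiber square of smooth maps between smooth projective
varieties, pullback commutes with pushforward \cite[Prop.~1.7]{Fu}.

(C) (Kleiman \cite{Kl}.)  Let $M$ be a complex projective variety,
homogeneous under a connected algebraic group.  Let $\psi : T \to M$ be
a morphism from a smooth irreducible projective variety, and $T^\circ
\subset T$ a dense open subset.  Let $W$ be a general translate of a
closed irreducible subvariety of $M$.  If $\dim T < \codim W$, then
$\psi^{-1}(W)$ is empty.  If $\dim T = \codim W$, then $\psi^{-1}(W)$
consists of exactly $\int_T \psi^*[W]$ points, all of them in $T^\circ$.

\section{Quantum cohomology of flag varieties}
\label{sec:quantum}

\subsection{Gromov-Witten invariants}

From now on we fix $0 < a_1 < \dots < a_k < n$ and an index $1 \leq j
\leq k$, and we put $X = \Fl(a;E)$.  A morphism $f : \P^1 \to X$ has
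components $f_i : \P^1 \to \Gr(a_i,E)$.  Their degrees $d_i = \deg f^*
\VV_i^\vee$ form its {\em multidegree\/} $d$.  We always set $d_0 =
d_{k+1} = 0$ and $|d| = \sum d_i (a_{i+1} - a_{i-1})$.

Let $u,v,w \in S_n(a)$.  If $\ell(u) + \ell(v) + \ell(w) = \dim X +
|d|$, then the Gromov-Witten invariant $\gw{\pomg_u, \pomg_v,
\pomg_w}{d}$ is the number of morphisms $f$ of multidegree $d$ with
\[ f(1\cc 0) \in \pomg_u(F_\bull), \qquad f(0\cc 1) \in
   \pomg_v(G_\bull), \qquad f(1\cc 1) \in \pomg_w(H_\bull), \]
for general flags $F_\bull$, $G_\bull$, $H_\bull$ (see \cite{FP}).
Otherwise it is zero.  The quantum cohomology ring is the free
$\Z[q_1,\dots,q_k]$-module on symbols $\psig_w$, $w \in S_n(a)$, with
product
\[ \psig_u \cdot \psig_v = \sum_{w,d}
   \gw{\pomg_u, \pomg_v, \pomg_{w_0 w w_a}}{d} \; q^d \, \psig_w \,. \]

\subsection{The quantum Pieri formula}

A multidegree $d$ is a {\em Pieri sequence\/} (with maximum at position
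$j$) if all of the steps
\begin{equation} \label{eqn:steps}
  z_i = d_{i+1} - d_i \quad (0 \leq i < j), \qquad
  z_i = d_i - d_{i+1} \quad (j \leq i \leq k)
\end{equation}
are $0$ or $1$.  We call $d$ {\em admissible\/} if $b = a - d$ is
non-negative and weakly increasing.  Pieri sequences are admissible.
For admissible $d$, put $\gamma_d = \tau_1 \tau_2 \cdots \tau_k$, where
right multiplication by $\tau_i$ moves the entries of a permutation in
positions $(b_i,a_i]$ past those in positions $(a_i,a_{i+1}]$, keeping
the order within both groups.\footnote{This is the permutation used in
the example and the proofs of \cite{Bu}.  The displayed formula for
$\tau_i$ in the arXiv version of that paper describes its inverse.}  For
instance, if $a = (2,4)$, $d = (1,1)$, and $u = 3715246$, then $u \tau_1
= 3157246$ and $u \gamma_d = 3152467$.

\begin{thm}[Ciocan-Fontanine \cite{CF}] \label{thm:main}
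Let $u \in S_n(a)$ and $\alpha = s_r s_{r+1} \cdots s_{a_j}$.  Then
\[ \psig_\alpha \cdot \psig_u = \sum q^d \, \psig_w \,, \]
summed over the Pieri sequences $d$ with $d_j \leq \ell(\alpha)$ and the
$w \in S_n(a)$ that satisfy
\begin{enumerate}
\item[(i)] $\ell(u \gamma_d) = \ell(u) - \ell(\gamma_d)$,
\item[(ii)] $\ell(w w_a \gamma_d) = \ell(w w_a) + \ell(\gamma_d)$, and
\item[(iii)] $u \gamma_d \xra{\wbar\alpha} w w_a \gamma_d w_b$, where $b
  = a-d$ and $\wbar\alpha = s_r s_{r+1} \cdots s_{b_j}$.
\end{enumerate}
\end{thm}

\section{Combinatorics of Pieri sequences}
\label{sec:combin}

For any multidegree $d$ we set
\[ \delta(d) = \sum_{i=1}^k d_i^2 - \sum_{i=1}^{k-1} d_i d_{i+1} - d_j
   \,. \]
The first lemma comes from \cite{CF}.  The argument is essentially
Fomin's, as reported in \cite{Bu}.

\begin{lemma} \label{lemma:delta}
We have $\delta(d) \geq 0$, with equality exactly for Pieri sequences.
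\end{lemma}
\begin{proof}
The steps (\ref{eqn:steps}) add up to $2 d_j$, so $2 \delta(d) =
\sum_{i=0}^k z_i (z_i - 1)$.
\end{proof}

Let $d$ be admissible, put $b = a-d$ and $Y = \Fl(b;E)$, and consider
\[ Z = \{ (K_\bull, V_\bull) \in Y \times X \mid K_i \subset V_i
   \text{ for all } i \} \]
with its projections $\rho : Z \to X$ and $\pi : Z \to Y$.  Choosing
$K_1, \dots, K_k$ in this order shows that $\rho$ is a tower of
Grassmann bundles, with fiber dimension $\sum d_i (b_i - b_{i-1})$.
Choosing $V_k, \dots, V_1$ shows the same for $\pi$, with fiber
dimension $N = \sum N_i$, where $N_i = d_i (a_{i+1} - a_i)$.  Also
$\ell(\gamma_d) = N$: the product $\tau_1 \cdots \tau_{i-1}$ fixes all
$p > a_i$, so multiplying it by $\tau_i$ adds $N_i$ inversions.

Given $u \in S_n(a)$, define $\wbar u \in S_n(b)$ as in \cite{Bu}, by
sorting the entries in positions $(b_i, a_{i+1}]$ into increasing order,
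for $i = 1, \dots, k$ in turn.

\begin{lemma} \label{lemma:push}
If $\ell(u \gamma_d) = \ell(u) - N$, then $\wbar u = u \gamma_d$ and
$\pi_* \rho^* \pomg_u = \bomg_{\wbar u}$.  Otherwise $\ell(\wbar u) >
\ell(u) - N$ and $\pi_* \rho^* \pomg_u = 0$.
\end{lemma}
\begin{proof}
Just before the $i$th sorting, the permutation increases on $(b_i,a_i]$
and on $(a_i,a_{i+1}]$.  Sorting and multiplication by $\tau_i$ therefore
both lower its length by at most $N_i$.  Each attains this bound exactly
when all entries of the first group exceed all entries of the second,
and then the two operations agree.  Hence $\ell(u \gamma_d) = \ell(u) -
N$ if and only if the $i$th sorting lowers the length by $N_i$ for every
$i$, in which case $\wbar u = u \gamma_d$.

Put $X_i = \Fl(b_1,\dots,b_i,a_{i+1},\dots,a_k;E)$ and $Z_i =
\Fl(b_1,\dots,b_i,a_i,\dots,a_k;E)$.  Then $Z = Z_1 \times_{X_1} \dots
\times_{X_{k-1}} Z_k$.  By (B), $\pi_* \rho^*$ is the composite of the
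pullbacks and pushforwards along $X_{i-1} \leftarrow Z_i \to X_i$.  By
(A), the $i$th of these performs the $i$th sorting if that lowers the
length by $N_i$, and gives zero if not.
\end{proof}

\section{Geometric tools}
\label{sec:tools}

The {\em kernel\/} of a morphism $g : \P^1 \to \Gr(m,E)$ is the
intersection of the subspaces $g(s\cc t)$ \cite{BuG}.  The kernels of
the components of $f : \P^1 \to X$ form a flag, the kernel of $f$.

\begin{lemma} \label{lemma:graph}
{\rm (a)} If $g : \P^1 \to \Gr(m,E)$ has degree $e$, then its kernel has
dimension at least $m-e$.

{\rm (b)} Let $V, V' \in \Gr(m,E)$, and suppose $K = V \cap V'$ has
dimension $m-e$.  The maps $g$ of degree $e$ with kernel $K$, $g(1\cc 0)
= V$, and $g(0\cc 1) = V'$ correspond bijectively to the isomorphisms
$\phi : V/K \to V'/K$, by the rule
\[ g(s\cc t)/K = \{ s x - t \phi(x) \mid x \in V/K \} \,. \]
\end{lemma}
\begin{proof}
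Let $S \subset E \otimes \OO$ be the pullback of the tautological
bundle.  Vector bundles on $\P^1$ are sums of line bundles \cite{Gr}, so
$S \cong \bigoplus_{p=1}^m \OO(-n_p)$ with $n_p \geq 0$ and $\sum n_p =
e$.  The kernel is $H^0(S)$, whose dimension is the number of $p$ with
$n_p = 0$.  This proves (a).

For a map as in (b), the non-zero $n_p$ must all equal $1$.  Thus $S/K
\cong \OO(-1)^{\oplus e}$, and its inclusion in $(E/K) \otimes \OO$ has
the form $s \xi - t \xi'$ for linear maps $\xi, \xi' : \C^e \to E/K$.
These are isomorphisms onto $V/K$ and $V'/K$, and we take $\phi = \xi'
\xi^{-1}$.  Conversely, since $V/K \cap V'/K = 0$, any isomorphism
$\phi$ defines a subbundle $\OO(-1)^{\oplus e} \subset (E/K) \otimes
\OO$, and so a map as in (b).  We recover $\phi$ from $g(1\cc 1)$.
\end{proof}

Let $P$ be the projective space of hyperplanes in $E$.  For admissible
$d$ we define
\[ T_d = \{ (K_\bull, V_\bull, V'_\bull, L) \in Y \times X \times X
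   \times P \mid K_i \subset V_i \cap V'_i \text{ for all } i, \;
   K_j \subset L \} \,. \]
Choosing $V_\bull$, $K_\bull$, $V'_\bull$, $L$ in this order exhibits
$T_d$ as a tower of Grassmann bundles.  It is therefore smooth,
irreducible, and projective, and
\begin{equation} \label{eqn:dim}
\begin{split}
  \dim T_d &= \dim X + {\textstyle\sum} \, d_i (b_i - b_{i-1}) + N +
     (n-1-b_j) \\
  &= \dim X + (n-1-a_j) + |d| - \delta(d) \,.
\end{split}
\end{equation}

\begin{prop} \label{prop:one}
Let $d$ be a Pieri sequence.  For every $(K_\bull, V_\bull, V'_\bull,
L)$ in a dense open subset $T^\circ \subset T_d$, there is exactly one
morphism $f : \P^1 \to X$ of multidegree $d$ with kernel $K_\bull$ such
that $f(1\cc 0) = V_\bull$, $f(0\cc 1) = V'_\bull$, and $f_j(1\cc 1)
\subset L$.
\end{prop}
\begin{proof}
We work on the open subset where $V_i \cap V'_i = K_i$ for all $i$.  Put
$A_i = V_i/K_i$ and $A'_i = V'_i/K_i$, and let $\iota : E/K_i \to
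E/K_{i+1}$ and $\eta : E/K_j \to E/L$ be the natural maps.  By
Lemma~\ref{lemma:graph}, the possible components $f_i$ correspond to
isomorphisms $\phi_i : A_i \to A'_i$.  The conditions $f_i(s\cc t)
\subset f_{i+1}(s\cc t)$ and $f_j(1\cc 1) \subset L$ become
\begin{equation} \label{eqn:system}
\begin{aligned}
  \iota \circ \phi_i - \phi_{i+1} \circ \iota &= 0
    && \text{in } \Hom(A_i, A'_{i+1}), \quad 1 \leq i < k, \\
  \eta \circ \phi_j &= \eta && \text{in } \Hom(A_j, E/L).
\end{aligned}
\end{equation}
These are $\sum d_i d_{i+1} + d_j$ linear equations for an element of
$\bigoplus \Hom(A_i,A'_i)$, a space of dimension $\sum d_i^2$.  Since
$\delta(d) = 0$, the system is square.  Let $T^\circ$ be the locus where
its determinant is non-zero and its solution consists of isomorphisms.
This locus is open, because the left-hand sides define a map of vector
bundles and the right-hand sides a section.  As $T_d$ is irreducible, it
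remains to exhibit one point of $T^\circ$.

For $1 \leq p \leq m = d_j$, the set $\{ i \mid d_i \geq p \}$ is an
interval $[h_p,l_p]$, and
\[ h_1 < \dots < h_m \leq j \leq l_m < \dots < l_1 \,. \]
Take a basis $\eps_1, \dots, \eps_n$ of $E$ and let $V_i = \langle
\eps_1, \dots, \eps_{a_i} \rangle$.  The $2m$ basis vectors $x_p =
\eps_{a_{h_p}}$ and $y_p = \eps_{a_{l_p+1}}$ are distinct.  Let
$V'_\bull$ be obtained from $V_\bull$ by exchanging $x_p$ with $y_p$ for
all $p$, and let $K_i = V_i \cap V'_i$.  The space $V_i$ contains
neither of $x_p, y_p$ if $i < h_p$, only $x_p$ if $h_p \leq i \leq l_p$,
and both if $i > l_p$.  So $A_i$ has basis $x_1, \dots, x_{d_i}$ and
$A'_i$ has basis $y_1, \dots, y_{d_i}$, while $x_p, y_p \in K_i$ for $i
> l_p$.  Let $L$ be the kernel of the linear form that is $0$ on the
basis vectors in $K_j$ and $1$ on all other basis vectors.

The isomorphisms $\phi_i(x_p) = y_p$ solve (\ref{eqn:system}).  In any
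solution, $\phi_{h_p}(x_p)$ is a combination of $y_1, \dots, y_p$.  It
is in fact a multiple of $y_p$: for $p > 1$, passing to $E/K_{l_p+1}$
kills $x_p$ and $y_p$ and keeps $y_1, \dots, y_{p-1}$ independent.  Thus
$\phi_i(x_p) = \lambda_p y_p$ for all $i \in [h_p,l_p]$, and the last
equation gives $\lambda_p = 1$.  The solution is unique, so this point
lies in $T^\circ$.
\end{proof}

\begin{example}
For full flags in $\C^4$ with $j = 2$ and $d = (1,2,1)$, the system has
$1+4+1$ unknowns and $2+2+2$ equations.  At the point constructed above,
$V_\bull$ and $V'_\bull$ are opposite flags, and $f(s\cc t)$ is the flag
\[ \langle s\eps_1 - t\eps_4 \rangle \subset
   \langle s\eps_1 - t\eps_4, \, s\eps_2 - t\eps_3 \rangle \subset
   \langle s\eps_1 - t\eps_4, \, \eps_2, \, \eps_3 \rangle \,. \]
\end{example}

\section{Proof of the quantum Pieri formula}
\label{sec:proof}

We prove Theorem~\ref{thm:main} together with the symmetric form given
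to it in \cite{Bu}.

\begin{thmprime}
Let $u, w \in S_n(a)$ and $\alpha = s_r s_{r+1} \cdots s_{a_j}$, and
suppose $\ell(u) + \ell(w) + \ell(\alpha) = \dim X + |d|$.  If $d$ is
not a Pieri sequence, then $\gw{\pomg_u, \pomg_w, \pomg_\alpha}{d} = 0$.
If it is, then
\[ \gw{\pomg_u, \pomg_w, \pomg_\alpha}{d} = \int_{\Fl(b;E)}
   \bomg_{\wbar u} \cdot \bomg_{\wbar w} \cdot \bomg_{\wbar\alpha} \,, \]
where $b = a-d$ and the bars denote the sorting of section
\ref{sec:combin}.
\end{thmprime}

\begin{proof}
Let $F_\bull$, $G_\bull$, $H_\bull$ be general flags, and let $\Lambda
\subset P$ be the linear space of hyperplanes containing $H_{n-r}$.
Then
\[ W = \pomg_u(F_\bull) \times \pomg_w(G_\bull) \times \Lambda
   \;\subset\; X \times X \times P \]
is a general translate under $\GL(E)^3$, and
\[ \codim W = \ell(u) + \ell(w) + n - r = \dim X + (n-1-a_j) + |d| \,. \]
Let $\mathcal C$ be the set of pairs $(f,L)$, where $f : \P^1 \to X$ has
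multidegree $d$, $f_j(1\cc 1) \subset L$, and $(f(1\cc 0), f(0\cc 1), L)
\in W$.  By (\ref{eqn:special}), the invariant counts the maps $f$ that
occur in such a pair.

Let $(f,L) \in \mathcal C$.  By Lemma~\ref{lemma:graph}(a), the kernel
$K_\bull$ of $f$ has dimensions $a-e$ for one of the finitely many
admissible $e$ with $e_i \leq d_i$ for all $i$.  The point $(K_\bull,
f(1\cc 0), f(0\cc 1), L)$ lies in $\psi_e^{-1}(W)$, where $\psi_e : T_e
\to X \times X \times P$ is the projection.  By (C) and (\ref{eqn:dim}),
\[ 0 \leq \dim T_e - \codim W = |e| - |d| - \delta(e) \,. \]
Lemma~\ref{lemma:delta} now forces $e = d$ and $\delta(d) = 0$.  In
particular, the invariant vanishes unless $d$ is a Pieri sequence.

Suppose that $d$ is a Pieri sequence.  Then $\dim T_d = \codim W$, so by
(C) the set $\psi_d^{-1}(W)$ consists of $\int_{T_d} \psi_d^*[W]$
points, all in $T^\circ$.  By Proposition~\ref{prop:one}, the map
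$\mathcal C \to \psi_d^{-1}(W)$ just described is a bijection.  The
hyperplanes paired with a given $f$ form a linear subspace of $P$, and
$\mathcal C$ is finite, so no $f$ occurs twice.  The invariant therefore
equals $\int_{T_d} \psi_d^*[W]$.

To evaluate this, write $T_d = Z \times_Y Z \times_Y Q$, where $Q$ is
the bundle of lines in $(E/\KK_j)^\vee$ and $\KK_j$ is the $j$th
tautological bundle on $Y$.  The class $[\Lambda]$ pulls back to
$c_1(\OO_Q(1))^{n-r}$.  Its pushforward to $Y$ is the Segre class of
$(E/\KK_j)^\vee$ of degree $b_j - r + 1$, which is
$c_{b_j-r+1}(\KK_j^\vee)$ by the Whitney formula \cite[\S\S 3.1,
3.2]{Fu}.  So (B) and the projection formula give
\begin{equation} \label{eqn:main}
  \gw{\pomg_u, \pomg_w, \pomg_\alpha}{d} = \int_Y
  \pi_* \rho^* \pomg_u \cdot \pi_* \rho^* \pomg_w \cdot
  c_{b_j-r+1}(\KK_j^\vee) \,.
\end{equation}
The three factors have degrees $\ell(u)-N$, $\ell(w)-N$, and $b_j-r+1$,
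with sum $\dim Y$.

Only the $j$th sorting can change $\alpha$, and it moves the entry $r$
to position $\max(b_j+1,r)$.  If $b_j \geq r-1$, then $\wbar\alpha = s_r
\cdots s_{b_j}$ and the third factor is $\bomg_{\wbar\alpha}$ by
(\ref{eqn:special}).  If $b_j < r-1$, then $\wbar\alpha$ is the identity
and the third factor is zero, being of negative degree.  Together with
Lemma~\ref{lemma:push}, this shows that each factor in (\ref{eqn:main})
either equals the corresponding class $\bomg_{\wbar u}$, $\bomg_{\wbar
w}$, $\bomg_{\wbar\alpha}$, or is zero and of smaller degree than that
class.  If the second case ever occurs, both sides of the asserted
identity vanish.  Otherwise that identity is (\ref{eqn:main}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only Pieri sequences contribute.  For these, (\ref{eqn:main}) also holds
when the degree condition of Theorem~1$'$ fails, as both sides are then
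zero.  The coefficient of $q^d \psig_w$ is thus the integral
(\ref{eqn:main}) with $w_0 w w_a$ in place of $w$.  By
Lemma~\ref{lemma:push} and the identity $\ell(w_0 v) = \ell(w_0) -
\ell(v)$, it vanishes unless (i) and (ii) hold and $d_j \leq
\ell(\alpha)$.  In that case it equals
\[ \int_Y \bomg_{u \gamma_d} \cdot \bomg_{w_0 w w_a \gamma_d} \cdot
   \bomg_{\wbar\alpha} \,, \]
the coefficient of $\bomg_{w w_a \gamma_d w_b}$ in $\bomg_{\wbar\alpha}
\cdot \bomg_{u \gamma_d}$.  By (\ref{eqn:pieri}), this is $1$ if (iii)
holds and $0$ if not.
\end{proof}

\begin{remark}
In \cite{Bu} the invariants are described as numbers of image curves.
The proof shows directly that this gives the same count.  Let $d \neq
0$, and let $f$ be the normalization of a rational curve of multidegree
$d$ that meets the three Schubert varieties at $f(t_1)$, $f(t_2)$,
$f(t_3)$.  Choose $L \in \Lambda$ containing $f_j(t_3)$.  As above, $d$
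is a Pieri sequence and $(K_\bull, f(t_1), f(t_2), L) \in T^\circ$.  On
$T^\circ$ we have $V_\bull \neq V'_\bull$, and $L$ contains neither
$V_j$ nor $V'_j$, since otherwise $\phi = 0$ would also solve
(\ref{eqn:system}).  So the $t_i$ are distinct and can be moved to
$(1\cc 0)$, $(0\cc 1)$, $(1\cc 1)$.  Conversely, at most one map is
counted, and it is injective by the formula in
Lemma~\ref{lemma:graph}(b).
\end{remark}

\end{document}
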